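\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\tnu}{{\widetilde{\nu}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Construction of Hamiltonians with Particle Creation at a Naked Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik, Poudyal, and Tumulka used interior-boundary conditions to define self-adjoint Hamiltonians for a Dirac particle that is created and annihilated at the singularity of the super-critical Reissner-Nordstr\"om space-time. We give a short, self-contained proof of their theorem for all values of its parameters. In each partial wave, a bounded change of variables turns the Hamiltonian into a bounded perturbation of $\bigl(\begin{smallmatrix}0&d^*\\ d&0\end{smallmatrix}\bigr)$ with $d$ closed, and the interior-boundary condition is the description of the domain of $d^*$. No extension theory is needed. One clause of the original statement has to be corrected: the boundary value at the singularity need not be square integrable over the sphere. We prove this, and we show that the short-distance expansion holds in a Sobolev norm of negative order on the whole domain, and uniformly on a core.

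\bigskip
\noindent{\bf Key words:} interior-boundary condition; Dirac operator; Reissner-Nordstr\"om space-time; self-adjointness; zigzag boundary condition.
\end{abstract}

\section{Introduction}

A point source of particles cannot usually be described by adding a creation term to a Hamiltonian, because such a term is ultraviolet divergent. An \emph{interior-boundary condition} (IBC) \cite{TT} puts the source into the domain of the Hamiltonian instead: the amplitude for $n$ particles prescribes how the amplitude for $n+1$ particles behaves at the source. For the free Dirac operator in three flat dimensions this is impossible \cite{HT}. Henheik, Poudyal, and Tumulka \cite{HPT} found that it becomes possible when the source is the naked singularity of the super-critical Reissner-Nordstr\"om (sRN) metric
\be
\D s^2=A^2\,\D t^2-A^{-2}\,\D r^2-r^2\,\D\vomega^2,\qquad
A(r)=\sqrt{1-\frac{2M}{r}+\frac{Q^2}{r^2}}\,,
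\ee
where $r>0$, $\vomega\in\SSS^2$, and $|Q|>M\geq0$. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Description of the Results}

Theorem~\ref{thm} provides the Hamiltonians of \cite[Theorems 1 and 2]{HPT}. Their self-adjointness comes from two observations. First, for the free Dirac operator on a half-line, the IBC appears by itself when one takes the adjoint of
\[
d\varphi=\bigl(g^*\varphi(0),\,\varphi'\bigr),
\]
where $g$ is the coupling constant. The free IBC Hamiltonian is thus self-adjoint because $d^{**}=d$. Second, the radial Dirac equation on sRN at energy zero has coefficients that are smooth up to $r=0$. Its fundamental matrix transforms the sRN problem into the free one, up to a bounded term.

Proposition~\ref{prop} concerns the claim in \cite[Theorem~1]{HPT} that every wave function in the domain has a rescaled boundary value in $L^2(\SSS^2,\CCC^4)$. This claim is incompatible with the rest of that theorem. We therefore specify a topology in which the boundary value does exist. Our statement departs from the original in no other way; see Remark~\ref{rem:compare}.

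\subsection{Structure of the Paper}

Section~\ref{sec:back} discusses earlier work and fixes the setting, and Section~\ref{sec:results} states the results. After separating variables in Section~\ref{sec:prep}, we prove Theorem~\ref{thm} in Section~\ref{sec:proof} and Proposition~\ref{prop} in Section~\ref{sec:L2}. Section~\ref{sec:concl} has closing comments.

\section{Earlier Work and Background}\label{sec:back}

\subsection{The Known Proof}

The proof in \cite{HPT} takes three results from Cohen and Powers \cite{CP}: continuity at the singularity of the functions in the adjoint domain of the radial operator, an integral representation of these functions, and the classification of the self-adjoint extensions. The last of these handles the partial waves that are not coupled to the vacuum. For the coupled one, density of the domain, symmetry, and equality with the adjoint are checked in turn, with reference to computations in \cite{HT}. Here Lemmas~\ref{lem:free} and~\ref{lem:wave} replace all of these steps, and they treat coupled and uncoupled partial waves together. We keep from \cite{HPT} the decomposition of $H$ into blocks and the short argument that particle creation occurs.

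For Dirac IBCs on boundaries of codimension one, see \cite{STT}. A general theory of IBCs, which we do not use, is developed in \cite{BL}.

\subsection{Origin of the Tools}

The tools of our proof are known; the simplification lies in combining them. Operators $\bigl(\begin{smallmatrix}0&d^*\\ d&0\end{smallmatrix}\bigr)$ are familiar from supersymmetric quantum mechanics \cite[Ch.~5]{Tha}. Making a boundary value one of the components of $d$ is the device by which Picard, Seidler, Trostorff, and Waurick \cite{PSTW} treat dynamic boundary conditions. Removing the potential of a first-order system with a fundamental matrix is classical; see, e.g., \cite{LM}. Transformations $X\mapsto S^*XS$, with a different $S$, were applied to IBCs by Lampart and Schmidt \cite{LS}.

In the uncoupled partial waves, the boundary condition is of zigzag type. Such conditions are known to produce irregular domains in flat space \cite{Sch,Hol}, and the example in Section~\ref{sec:L2} is modeled on the zero modes responsible for that.

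\subsection{Dirac Equation in sRN Space-Time}

We use the conventions of \cite{HPT}. The Hilbert space is $\Hilbert=\Hilbert^{(0)}\oplus\Hilbert^{(1)}$, where
\[
\Hilbert^{(0)}=\CCC,\qquad
\Hilbert^{(1)}=L^2\bigl((0,\infty)\times\SSS^2,\CCC^4,A^{-1}r^2\,\D r\,\D^2\vomega\bigr).
\]
Inner products are conjugate-linear in the first argument. In the spin frame adapted to spherical coordinates, a particle of mass $m\geq0$ and charge $q\in\RRR$ has the Hamiltonian
\be\label{H1}
H_1=-\I\alpha^1A^2\Bigl(\partial_r+\frac1r+\frac{A'}{2A}\Bigr)+\frac{A}{r}\Lambda+mA\beta+\frac{qQ}{r}\,,
\ee
with the usual Dirac matrices $\alpha^i,\beta$ and the symmetric angular operator
\[
\Lambda=-\I\alpha^2(\partial_\vartheta+\tfrac12\cot\vartheta)-\I\alpha^3(\sin\vartheta)^{-1}\partial_\varphi\,.
\]
By $C_c^\infty((0,\infty)\times\SSS^2,\CCC^4)$ we mean the smooth, compactly supported sections of the spinor bundle.

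Let $\sA$ be the set of pairs $\nu=(m_j,\kappa)$ with $\kappa\in\ZZZ\setminus\{0\}$, $m_j\in\ZZZ+\frac12$, and $|m_j|<|\kappa|$. The spinor spherical harmonics $\Phi^\pm_\nu$, $\nu\in\sA$, are smooth and form an orthonormal basis of $L^2(\SSS^2,\CCC^4)$. The span of $\Phi^+_\nu,\Phi^-_\nu$ is invariant under $\alpha^1$, $\beta$, and $\Lambda$, which act on it as
\be\label{matrices}
-\I\alpha^1=J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&\kappa\\ \kappa&0\end{pmatrix};
\ee
see \cite[Sec.~4.6]{Tha}. For a distribution $f=\sum_{\nu,\pm}f_{\nu\pm}\Phi^\pm_\nu$ on the sphere, we use the Sobolev norms
\[
\|f\|_s^2=\sum_{\nu,\pm}|\kappa|^{2s}|f_{\nu\pm}|^2 .
\]

\section{Main Results}\label{sec:results}

\subsection{The IBC Hamiltonian}

\begin{theorem}[Hamiltonian with particle creation]\label{thm}
Let $\tnu\in\sA$ and $g\in\CCC\setminus\{0\}$, and let $a_1,\dots,a_4\in\RRR$ satisfy $a_1a_4-a_2a_3=1$. Then $\Hilbert$ carries a self-adjoint operator $(H,D)$ with the following properties.
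\begin{enumerate}
\item Each $\Psi\in D$ has a unique boundary value $f=|Q|^{-1/2}\sum_{\nu,\pm}c_{\nu\pm}\Phi^\pm_\nu$ such that $\|f\|_{-3/2}<\infty$ and
\be\label{expansion}
\Psi^{(1)}(r,\cdot)=f\,r^{-1/2}+\mathcal{O}(r^{1/2})\qquad(r\to0)
\ee
in the norm $\|\cdot\|_{-5/2}$. The vectors in $D$ with finitely many partial waves form a core $D_{\mathrm{fin}}$ that is invariant under $\E^{-\I Ht}$. For these, $f$ is smooth and \eqref{expansion} holds uniformly in $\vomega$.
\item Each $\Psi\in D$ obeys the IBC
\be\label{ibc}
a_1c_{\tnu-}+a_2c_{\tnu+}=g\Psi^{(0)},\qquad c_{\nu-}=0\quad\text{for }\nu\neq\tnu.
\ee
\item If $\psi\in C_c^\infty((0,\infty)\times\SSS^2,\CCC^4)$, then $(0,\psi)\in D$ and $H(0,\psi)=(0,H_1\psi)$.
\item For each $\Psi\in D$,
\be\label{action}
(H\Psi)^{(0)}=g^*(a_3c_{\tnu-}+a_4c_{\tnu+}).
\ee
\item $H$ is not block diagonal with respect to $\Hilbert^{(0)}\oplus\Hilbert^{(1)}$.
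\end{enumerate}
Moreover, $(H\Psi)^{(1)}=H_1\Psi^{(1)}$ as distributions on $\{r>0\}$ for all $\Psi\in D$.
\end{theorem}

General $a_1,\dots,a_4$ correspond to \cite[Theorem~2]{HPT}. The choice $a_1=a_4=1$, $a_2=a_3=0$ corresponds to \cite[Theorem~1]{HPT}, since \eqref{ibc} and \eqref{action} then read
\begin{align*}
\lim_{r\searrow0}\tfrac12(I-\beta)\,r^{1/2}\Psi^{(1)}(r,\cdot)&=g\,|Q|^{-1/2}\,\Phi^-_\tnu\,\Psi^{(0)},\\
(H\Psi)^{(0)}&=g^*|Q|^{1/2}\langle\Phi^+_\tnu,f\rangle .
\end{align*}

\subsection{Regularity of the Boundary Value}

Whether the remainder in \eqref{expansion} is understood uniformly, in $L^2$, or in the sense of distributions, the expansion implies
\be\label{weak}
c_{\nu\pm}=|Q|^{1/2}\lim_{r\searrow0}r^{1/2}\bigl\langle\Phi^\pm_\nu,\Psi^{(1)}(r,\cdot)\bigr\rangle .
\ee

\begin{prop}[Uniqueness, and failure of square integrability]\label{prop}
Fix any parameters as in Theorem~\ref{thm}.
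\begin{enumerate}
\item[(a)] Let $(H',D')$ be self-adjoint in $\Hilbert$. If the limits \eqref{weak} exist for all $\Psi\in D'$ and items 2--4 hold for $(H',D')$, then $H'=H$.
\item[(b)] There is a $\Psi\in D$ with $c_{\nu+}=1$ for infinitely many $\nu$. Its boundary value $f$ does not lie in $L^2(\SSS^2,\CCC^4)$.
\end{enumerate}
\end{prop}

\begin{remark}[Comparison to \cite{HPT}]\label{rem:compare}
Our $H$ is the operator constructed in \cite{HPT}. The expansion \eqref{expansion} is derived there one partial wave at a time, and the sum over $\nu$ is not estimated. By Proposition~\ref{prop}, no self-adjoint operator with the other stated properties has $f\in L^2$ throughout its domain. Item~1 repairs the statement in two ways. On the whole domain, it holds with $f$ and the limits taken in the stated Sobolev norms. On the core $D_{\mathrm{fin}}+(\{0\}\oplus C_c^\infty)$, the items of \cite[Theorem~1]{HPT} hold as printed, including the pointwise IBC.
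\end{remark}

\section{Preparation of Proofs: Partial Waves}\label{sec:prep}

Since $|Q|>M$, the function $\rho(r)=rA(r)=\sqrt{r^2-2Mr+Q^2}$ is smooth and positive on $[0,\infty)$, with $\rho(0)=|Q|$. Define the partial waves $u_\nu=(u_{\nu+},u_{\nu-})$ of $\Psi^{(1)}$ by
\be\label{waves}
\Psi^{(1)}(r,\vomega)=\bigl(r\rho(r)\bigr)^{-1/2}\sum_{\nu,\pm}u_{\nu\pm}(r)\,\Phi^\pm_\nu(\vomega).
\ee
This identifies $\Hilbert^{(1)}$ unitarily with $\bigoplus_\nu\fh$, where $\fh=L^2((0,\infty),\CCC^2,A^{-2}\D r)$. The bracket in \eqref{H1} equals $(r\rho)^{-1/2}\,\partial_r\,(r\rho)^{1/2}$. Hence, by \eqref{matrices}, $H_1$ acts on $u_\nu$ as
\be\label{h}
h_\kappa=A^2\,(J\partial_r+B_\kappa),\qquad
B_\kappa=\begin{pmatrix}b_+&\kappa/\rho\\ \kappa/\rho&b_-\end{pmatrix},\qquad
b_\pm=\frac{qQr}{\rho^2}\pm\frac{mr}{\rho}\,.
\ee
The matrix $B_\kappa$ is real, symmetric, and smooth on $[0,\infty)$, and $A^2B_\kappa$ is bounded on $[1,\infty)$. Let
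\[
D_\kappa=\{u\in\fh:\ u\text{ is locally absolutely continuous on }(0,\infty),\ h_\kappa u\in\fh\}.
\]

The tortoise coordinate $R(r)=\int_0^rA^{-2}\,\D r$ maps $[0,\infty)$ homeomorphically onto itself. In terms of it, $\fh=L^2((0,\infty),\CCC^2,\D R)$ and $A^2\partial_r=\partial_R$. We abbreviate $L^2=L^2((0,\infty),\D R)$ and write $W=\{\varphi\in L^2:\partial_R\varphi\in L^2\}$ for the first Sobolev space. Functions in $W$ are continuous on $[0,\infty)$ and vanish at infinity. Evaluation at $0$ is bounded in the norm of $W$, but not in that of $L^2$.

\section{Constructing the Hamiltonian: Proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{The Free Half-Line}

\begin{lemma}[The IBC as an adjoint domain]\label{lem:free}
For every $g\in\CCC$, the operator
\[
F_g(z,v)=\bigl(g^*v_+(0),\,J\partial_Rv\bigr)
\]
with domain $\{(z,v):v_\pm\in W,\ v_-(0)=gz\}$ is self-adjoint in $\CCC\oplus\fh$.
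\end{lemma}

\begin{proof}
Define $d:W\subset L^2\to\CCC\oplus L^2$ by $d\varphi=(g^*\varphi(0),\partial_R\varphi)$. It is densely defined, and it is closed because its graph norm is equivalent to the norm of $W$. If $(z,w)$ is in the domain of $d^*$, testing with $\varphi\in C_c^\infty(0,\infty)$ gives $w\in W$. For $w,\varphi\in W$, integration by parts gives
\[
\langle(z,w),d\varphi\rangle=\bigl(gz-w(0)\bigr)^*\varphi(0)-\langle\partial_Rw,\varphi\rangle .
\]
This is $L^2$-bounded in $\varphi$ exactly when $w(0)=gz$, and then $d^*(z,w)=-\partial_Rw$. Grouping the components as $v_+$ and $(z,v_-)$, we obtain
\[
F_g=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix}.
\]
As $d$ is closed, $d^*$ is densely defined and $d^{**}=d$. Thus $F_g^*=\bigl(\begin{smallmatrix}0&d^*\\ d^{**}&0\end{smallmatrix}\bigr)=F_g$.
\end{proof}

\subsection{Removing the Singular Potential}

\begin{lemma}[One partial wave]\label{lem:wave}
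Every $u\in D_\kappa$ extends continuously to $r=0$. For every $g\in\CCC$ and real $a_1,\dots,a_4$ with $a_1a_4-a_2a_3=1$, the operator
\[
L(z,u)=\Bigl(g^*\bigl(a_3u_-(0)+a_4u_+(0)\bigr),\ h_\kappa u\Bigr)
\]
with domain $\{(z,u)\in\CCC\oplus D_\kappa:\ a_1u_-(0)+a_2u_+(0)=gz\}$ is self-adjoint in $\CCC\oplus\fh$.
\end{lemma}

\begin{proof}
Let $T$ be the real $2\times2$ matrix solution of the regular initial value problem
\[
\partial_rT=JB_\kappa T\quad\text{on }[0,1],\qquad
T(0)=\begin{pmatrix}a_4&a_3\\ a_2&a_1\end{pmatrix}^{-1},
\]
and put $T(r)=T(1)$ for $r>1$. Since $\operatorname{tr}(JB_\kappa)=0$, we have $\det T\equiv1$. Hence $T$ and $T^{-1}$ are bounded and Lipschitz in $r$, and $T^\dagger JT=(\det T)J=J$.

Substitute $u=Tv$. Since $J\partial_rT+B_\kappa T=0$ on $[0,1]$,
\[
T^\dagger h_\kappa u=J\partial_Rv+Vv,\qquad V=1_{\{r>1\}}\,T^\dagger A^2B_\kappa T,
\]
and $V$ is bounded and Hermitian. So $u\in D_\kappa$ if and only if $v_\pm\in W$. In that case $u$ is continuous at $0$, and
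\[
v_+(0)=a_3u_-(0)+a_4u_+(0),\qquad v_-(0)=a_1u_-(0)+a_2u_+(0).
\]
With $S=1\oplus T^{-1}$, these relations say that
\[
L=S^*\bigl(F_g+(0\oplus V)\bigr)S,
\]
including equality of domains. The middle factor is self-adjoint by Lemma~\ref{lem:free}. Since $S$ is bounded with bounded inverse, $L$ is self-adjoint too.
\end{proof}

\subsection{Behavior at the Singularity}

For a single partial wave, $u=Tv$ already gives $u(r)-u(0)=\mathcal{O}(r)+\mathcal{O}(R^{1/2})=\mathcal{O}(r)$, which is the estimate proved in \cite{HPT}. The next lemma is needed only to sum over infinitely many partial waves.

\begin{lemma}[Dependence on $\kappa$]\label{lem:trace}
For $u\in D_\kappa$ let $N(u)^2=\|u\|^2+\|h_\kappa u\|^2$. There is a constant $C$, depending only on $M,Q,m,q$, such that for $0\leq r\leq1$,
\[
|u(r)|\leq C|\kappa|^{3/2}N(u),\qquad |u(r)-u(0)|\leq C|\kappa|^{5/2}\,r\,N(u).
\]
\end{lemma}

\begin{proof}
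On $(0,1]$ we have $\|B_\kappa\|\leq C|\kappa|$ and $r^2/C\leq A^{-2}\leq Cr^2$. Integrate $\partial_ru=JB_\kappa u-A^{-2}Jh_\kappa u$ and apply the Cauchy-Schwarz inequality to the last term. For $s,t\in[0,r]$ and $r\leq1$, this gives
\be\label{integral}
|u(s)-u(t)|\leq C|\kappa|\,\Bigl|\int_t^s|u(x)|\,\D x\Bigr|+Cr^{3/2}\|h_\kappa u\|.
\ee
Any $s\in[0,1]$ lies in an interval $I\subset[0,1]$ of length $1/|\kappa|$. Since $\int_IA^{-2}\,\D r\geq|\kappa|^{-3}/C$, some $t\in I$ has $|u(t)|\leq C|\kappa|^{3/2}\|u\|$. As $|\kappa|\,|s-t|\leq1$, Gronwall's inequality and \eqref{integral} with $r=1$ yield $|u(s)|\leq C(|u(t)|+\|h_\kappa u\|)$. This proves the first bound. Inserting it in \eqref{integral} with $s=r$ and $t=0$ proves the second.
\end{proof}

\subsection{Assembling the Partial Waves}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $h^0_\kappa$ be the restriction of $h_\kappa$ to $\{u\in D_\kappa:u_-(0)=0\}$. It is self-adjoint, because $0\oplus h_\kappa^0$ is the case $g=0$, $a_1=a_4=1$, $a_2=a_3=0$ of Lemma~\ref{lem:wave}. Let $L$ be the operator of Lemma~\ref{lem:wave} with the given parameters, acting on $(\Psi^{(0)},u_\tnu)$. Define
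\[
H=L\oplus\bigoplus_{\nu\neq\tnu}h^0_\kappa\,.
\]
Its domain $D$ consists of those $\Psi$ whose components lie in the domains of the blocks and satisfy $\sum_\nu N(u_\nu)^2<\infty$. As an orthogonal sum of self-adjoint operators, $H$ is self-adjoint, and the algebraic sum $D_{\mathrm{fin}}$ of the domains of the blocks is an invariant core. By \eqref{h}, $(H\Psi)^{(1)}=H_1\Psi^{(1)}$ on $\{r>0\}$.

\emph{Item 1.} We use the continuous representatives of the $u_\nu$ in \eqref{waves} and set $c_{\nu\pm}=u_{\nu\pm}(0)$. The first bound of Lemma~\ref{lem:trace} gives $\|f\|_{-3/2}<\infty$. The coefficients of $r^{1/2}\Psi^{(1)}(r,\cdot)-f$ are $\rho(r)^{-1/2}u_\nu(r)-\rho(0)^{-1/2}u_\nu(0)$. Since $\rho^{-1/2}$ is Lipschitz on $[0,1]$, Lemma~\ref{lem:trace} gives
\[
\bigl\|r^{1/2}\Psi^{(1)}(r,\cdot)-f\bigr\|_{-5/2}^2\leq Cr^2\sum_\nu N(u_\nu)^2\qquad(0<r\leq1).
\]
This is \eqref{expansion}, and it determines $f$. For $\Psi\in D_{\mathrm{fin}}$, everything takes place in a finite-dimensional space of smooth spinors on $\SSS^2$, so the estimate is uniform in $\vomega$.

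\emph{Items 2 and 4} hold by the definitions of $L$ and $h^0_\kappa$.

\emph{Item 3.} The partial waves $u_\nu$ of $\psi$ are smooth and compactly supported in $(0,\infty)$, so all $c_{\nu\pm}$ vanish. The $h_\kappa u_\nu$ are the partial waves of $H_1\psi\in\Hilbert^{(1)}$, so $\sum_\nu N(u_\nu)^2<\infty$. Thus $(0,\psi)\in D$ and $H(0,\psi)=(0,H_1\psi)$.

\emph{Item 5.} If $H$ were block diagonal, the dense subspace $D$ would be invariant under the projection onto $\Hilbert^{(0)}$ and hence contain $(1,0)$. That vector violates \eqref{ibc}, because $g\neq0$.
\end{proof}

\section{Irregular Boundary Values: Proof of Proposition~\ref{prop}}\label{sec:L2}

This section is not used in the proof of Theorem~\ref{thm}.

\begin{proof}[Proof of (a)]
Let $\Psi\in D'$. By symmetry of $H'$ and item~3, $\langle(H'\Psi)^{(1)},\psi\rangle=\langle\Psi^{(1)},H_1\psi\rangle$ for all test spinors $\psi$. Taking $\psi$ in a single partial wave shows that the distribution $h_\kappa u_\nu$ is the $\nu$-th partial wave of $(H'\Psi)^{(1)}$. Hence $u_\nu\in D_\kappa$ and $\sum_\nu N(u_\nu)^2<\infty$. By \eqref{waves}, the limits \eqref{weak} equal $u_{\nu\pm}(0)$. Item~2 now gives $\Psi\in D$, and item~4 gives $H'\Psi=H\Psi$. So $H'\subset H$, and equality follows because both operators are self-adjoint.
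\end{proof}

\begin{proof}[Proof of (b)]
Let $\eta(r)=\int_0^r\rho^{-1}\,\D r$, and let $\chi$ be a smooth real function that equals $1$ near $r=0$ and vanishes for $r\geq1$. For $\kappa>0$, set $u^\kappa=(\chi\E^{-\kappa\eta},0)$. Then $u^\kappa(0)=(1,0)$, and by \eqref{h},
\[
h_\kappa u^\kappa=A^2\E^{-\kappa\eta}\,(b_+\chi,\ \chi').
\]
Therefore
\[
N(u^\kappa)^2=\int_0^1\E^{-2\kappa\eta}\Bigl(A^{-2}\chi^2+(Ab_+)^2\chi^2+(A\chi')^2\Bigr)\D r .
\]
The bracket does not depend on $\kappa$. It is bounded, because $Ab_+=qQ/\rho+m$ and $\chi'$ vanishes near $0$. So $u^\kappa$ lies in the domain of $h^0_\kappa$, and $N(u^\kappa)\to0$ as $\kappa\to\infty$ by dominated convergence.

Choose $0<\kappa_1<\kappa_2<\dots$ with $N(u^{\kappa_n})\leq2^{-n}$ and $\nu_n:=(\frac12,\kappa_n)\neq\tnu$. Let $\Psi^{(0)}=0$ and $u_{\nu_n}=u^{\kappa_n}$, and let all other partial waves vanish. Then $\Psi\in D$ and $c_{\nu_n+}=1$ for all $n$. By Bessel's inequality, $f\notin L^2(\SSS^2,\CCC^4)$.
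\end{proof}

\section{Conclusions}\label{sec:concl}

Self-adjointness of the Hamiltonians of \cite{HPT} follows from one integration by parts and one regular linear differential equation. The proof of Lemma~\ref{lem:wave} uses little about the geometry: the tortoise coordinate ranges over a half-line, $B_\kappa$ is real, symmetric, and continuous up to $r=0$, and $A^2B_\kappa$ is bounded away from the singularity. It therefore applies to any other static, spherically symmetric background whose radial Dirac operators have these properties. We have not tried to optimize the Sobolev orders in Theorem~\ref{thm}.

\end{document}
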